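\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{\Large Maximal Canards of the Forced van der Pol Equation\\ from a Single Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In this article, we give a short proof of the theorem of Burke, Desroches, Granados, Kaper, Krupa, and Vo that the primary maximal canards and maximal torus canards of the forced van der Pol equation exist between two fold curves, given asymptotically by $a=1-\eps/8\pm b\exp(-\omega^2/2\eps)$. One contraction covers low, intermediate, and high forcing frequencies, with no blow-up and no Melnikov theory. The exponential appears as the average of the forcing against a Gaussian integrating factor. At low and intermediate frequencies, we also show that the folds are nondegenerate and improve the remainder from $\Oh(\eps^{3/2})$ to $\Oh(\eps^2)$. At high frequencies, the formula holds with an additive remainder, and the canard interval is exponentially thin. However, we show that its exponent is in general not $\omega^2/2\eps$.

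\vspace{8pt}\noindent\textbf{Keywords}\quad canards, torus canards, forced van der Pol equation, turning points, contraction mapping

\vspace{8pt}\noindent\textbf{AMS subject classifications}\quad 34E17, 34E15, 34E20, 34C45
\end{abstract}

%------------------------------------------------------------
\section{Introduction}
%------------------------------------------------------------

The forced van der Pol equation is the standard example of a relaxation oscillator driven by a periodic signal. We write it as
\begin{equation}\label{fvdp}
x'=y-f(x),\qquad y'=\eps(-x+a+b\cos\theta),\qquad \theta'=\omega,
\end{equation}
with $f(x)=\frac13x^3-x$ and $0<\eps\ll1$. The surface $y=f(x)$ has an attracting sheet $x>1$ and a repelling sheet $|x|<1$. Away from $x=\pm1$, these persist as locally invariant manifolds $S_a^\eps$ and $S_r^\eps$, and an orbit that passes from the first to the second is a maximal canard \cite{BCDD}. For slow forcing, such orbits are canards of folded singularities \cite{SW}. For faster forcing, they wind many times in $\theta$ and are called torus canards \cite{KTK}.

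Burke, Desroches, Granados, Kaper, Krupa, and Vo \cite{Burke} discovered that one formula locates both kinds. Their proof uses a spherical blow-up for $\omega=\Oh(\eps)$ and a cylindrical one for $\omega=\Oh(\sqrt\eps)$. Each is followed by center manifold and Melnikov arguments modelled on \cite{KS}. For $\omega=\Oh(1)$, they appeal to the Melnikov theory of rapidly forced systems. Wang, Vo, and Kaper \cite{WVK} extended the first two cases to general forced planar systems by the same method, and recorded a remainder $\Oh(\eps^{3/2})$ that is left implicit in \cite{Burke}. Vo \cite{Vo} recovered the value $1-\eps/8$ in the third case from a general theory of torus canards.

In this article, we prove the main result of \cite{Burke} (Theorems 1.1 and 1.2 and Corollary 1.3 there) by one elementary argument. Let an overdot denote the derivative with respect to the slow time $t$, and put $\nu=\omega/\eps$. Then \eqref{fvdp} becomes
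\begin{equation}\label{second}
\eps\ddot x+(x^2-1)\dot x+x=a+b\cos(\theta_0+\nu t),\qquad y=f(x)+\eps\dot x .
\end{equation}
For $(a,b,\eps)=(1,0,0)$, this factors as $(x-1)[(x+1)\dot x+1]=0$, which has the singular canard
\[
x_0(t)=\sqrt{4-2t}-1 .
\]
The primary canards are those that follow $x_0$ across $x=1$ without stalling or looping. To be precise, let $T\in(0,\frac18]$ be a sufficiently small absolute constant. A \emph{primary maximal canard of phase $\theta_0$} is a solution of \eqref{second} that lies on $S_a^\eps$ at $t=-T$, lies on $S_r^\eps$ at $t=T$, and satisfies
\begin{equation}\label{primary}
x(0)=1,\qquad |\dot x(t)-\dot x_0(t)|\le T\quad\text{for }|t|\le T .
\end{equation}
We use this name at every frequency, so it includes the maximal torus canards. In \cite{Burke,WVK}, these orbits are the perturbations of a separatrix $\Gamma$, which is the motion $\dot x=-\frac12=\dot x_0(0)$ in rescaled variables. Condition \eqref{primary} specifies a neighborhood of that motion which is independent of $\eps$.

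We assume throughout that $b,\omega\ge0$ and that, for an arbitrary fixed $K\ge1$,
\begin{equation}\label{hyp}
\omega\le K,\qquad \eta:=b\left(1+\min\{\nu,\eps^{-1/2}\}\right)\le K\sqrt\eps .
\end{equation}
This covers all three regimes of \cite{Burke}, since it allows $b=\Oh(\sqrt\eps)$ when $\omega=\Oh(\eps)$, and $b=\Oh(\eps)$ for every bounded $\omega$. Our first theorem describes all the primary maximal canards.

\begin{theorem}\label{thm:all}
{\bf all forcing frequencies.}
There is an $\eps_0>0$ such that the following holds under \eqref{hyp} for $0<\eps<\eps_0$. For each $\theta_0$, there is exactly one value $a=A(\theta_0)$ at which \eqref{fvdp} has a primary maximal canard of phase $\theta_0$, and this canard is unique. The function $A$ is $C^2$ in $(\theta_0,b,\omega)$, and
\begin{equation}\label{locus}
A(\theta_0)=1-\frac\eps8-b\cos\theta_0\,\exp\left(-\frac{\omega^2}{2\eps}\right)+R(\theta_0),
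\end{equation}
where, uniformly, $R=\Oh(\eps^{3/2})$ and $|R'|+|R''|=\Oh(\eps\eta)=\Oh(b\sqrt\eps)$.
\end{theorem}

We prove this by solving for the orbit and the parameter $a$ together, with a contraction built on a Gaussian integrating factor. That idea is borrowed from the theory of scalar equations with a turning point; see Beno\^it, Fruchard, Sch\"afke, and Wallet \cite{BFSW} and especially Forget \cite{Forget,Forget2}, whose linear operator is essentially that of Lemma~\ref{lem:linear} below. Our contribution is to apply it to the velocity as a function of time. The forcing is then a known inhomogeneous term, so that its frequency does not affect the contraction.

A \emph{fold} of canards is a critical point of $A$. Let $a_-=\min A$ and $a_+=\max A$, so that $a=a_\pm(\omega)$ is the envelope of the family \eqref{locus}. The results of \cite{Burke} now take the following form.

\begin{theorem}\label{thm:low}
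{\bf low- and intermediate-frequency forcing.}
Let $b>0$. Suppose either that $\omega=\Oh(\eps)$ and $b=\Oh(\sqrt\eps)$, or that $\omega=\Oh(\sqrt\eps)$ and $b=\Oh(\eps)$. For all sufficiently small $\eps$, there are exactly two folds of primary maximal canards, and both are nondegenerate. They lie on the $C^1$ curves
\begin{equation}\label{folds}
a_\pm=1-\frac\eps8\pm b\exp\left(-\frac{\omega^2}{2\eps}\right)+\Oh(\eps^2),
\end{equation}
which extend to $\omega=0$. There are exactly two primary maximal canards if $a_-<a<a_+$, one if $a=a_\pm$, and none otherwise.
\end{theorem}

A remainder of this order is unavoidable, because the unforced canard value is $1-\frac18\eps-\frac3{32}\eps^2+\Oh(\eps^3)$ \cite{ZS}.

\begin{corollary}\label{cor:high}
{\bf high-frequency forcing.}
Let $\omega=\Oh(1)$ and $b=\Oh(\eps)$. For all sufficiently small $\eps$, there are folds of maximal torus canards along the continuous curves $a=a_\pm$, which satisfy \eqref{folds} with remainder $\Oh(\eps^{3/2})$. There are at least two primary maximal canards if $a_-<a<a_+$, and none if $a\notin[a_-,a_+]$.
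\end{corollary}

For fixed $\omega>0$, the remainder here is much larger than the exponential. One might read Corollary 1.3 of \cite{Burke} as also asserting that $a_+-a_-\sim2b\exp(-\omega^2/2\eps)$. That stronger statement is false in general, although the interval is indeed exponentially thin.

\begin{proposition}\label{prop:width}
{\bf width of the canard interval.}
(i) If $K^{-1}\le\omega\le K$ and $b=\Oh(\eps)$, then $a_+-a_-=\Oh(e^{-c/\eps})$ for some $c>0$.
(ii) If $\omega>0$ is fixed and sufficiently small, and $b=e^{-\omega^2/\eps}$, then, as $\eps\to0$, the width $a_+-a_-$ stays between two positive multiples of $be^{-\Psi(\omega)/\eps}$, where
\[
\Psi(\omega)=\frac{\omega^2}4+\frac23-\frac23\operatorname{Re}\,(1-i\omega)^{3/2}=\frac{\omega^2}2-\frac{\omega^4}{64}+\Oh(\omega^6).
\]
\end{proposition}

The article proceeds as follows. In Section~\ref{sec:setup}, we derive an equation for the velocity and solve its linear part. Section~\ref{sec:loci} contains the proof of Theorem~\ref{thm:all}, and Section~\ref{sec:folds} those of Theorem~\ref{thm:low} and Corollary~\ref{cor:high}. Section~\ref{sec:discussion} compares the argument with the earlier one. Proposition~\ref{prop:width}, on which nothing else depends, is proved in Appendix~\ref{sec:width}.

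%------------------------------------------------------------
\section{The Equation Along the Singular Canard}\label{sec:setup}
%------------------------------------------------------------

In this section, we prepare the boundary value problem for the canards. We write
\[
\delta=\sqrt\eps\le T,\qquad I=[-T,T],\qquad m(t)=\delta+|t|,
\]
and $\|\cdot\|$ for the supremum norm on $I$. The letter $C$ denotes absolute constants. The constants in $\Oh(\cdot)$ may depend on $T$, on $K$, and on the choice of manifolds below, but on nothing else. By \eqref{hyp},
\begin{equation}\label{eta}
b\le\eta\le\min\{K\delta,\ 2b/\delta\}.
\end{equation}

\subsection{The Persistent Manifolds}

As in \cite{Burke}, the manifolds are supplied by Fenichel's theorem \cite{F71,F79}. Fix $0<d\le T/4$. At $\eps=0$, the part of $y=f(x)$ over $J=[-1+d,1-d]\cup[1+d,3]$ is normally hyperbolic to every order, because the flow on it is a rigid rotation. Hence, for small $\eps\ge0$ and $(a,b,\omega)$ in any fixed compact set, system \eqref{fvdp} has a locally invariant graph
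\[
y=f(x)+\eps W(x,\theta,a,b,\omega,\eps),\qquad x\in J,\quad\theta\in\mathbb S^1,
\]
with $W$ of class $C^3$ in all its arguments. The cut-offs in the construction need not involve $\theta$, so $W$ can be taken independent of $\theta$ when $b=0$. We fix any such $W$. The two components of its graph are $S_r^\eps$ and $S_a^\eps$, and a solution lies on them exactly when $\dot x=W$.

At $(a,b,\eps)=(1,0,0)$, invariance gives $(x^2-1)W=1-x$. Therefore, whenever $a=1+\Oh(\delta)$,
\begin{equation}\label{W}
W=-\frac1{x+1}+\Oh(\delta),\qquad W_x=\frac1{(x+1)^2}+\Oh(\delta),\qquad |W_\theta|+|W_{\theta\theta}|=\Oh(b).
\end{equation}
In particular, $W<0$. Thus, the canards found below run along the whole length of $S_a^\eps$ and $S_r^\eps$, up to $x=-1+d$.

\subsection{The Velocity Equation}

Our unknown is $q=\dot x-\dot x_0$, in the ball $\mathcal B=\{q\in C(I):\|q\|\le T\}$. Let $\bar q(t)=\int_0^1q(st)\,ds$ be its running mean, so that $\|\bar q\|\le\|q\|$. The condition $x(0)=1$ gives
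\begin{equation}\label{x}
x=x_0+t\bar q=1+t(k+\bar q),\qquad k(t)=-\frac2{2+\sqrt{4-2t}} .
\end{equation}
On $\mathcal B$, we have $-\frac34<k+\bar q<-\frac14$, and hence $x(\pm T)\in J$. Since $(x+1)\dot x+1=(x+1)q+t\dot x_0\bar q$ and $\ddot x_0=-(4-2t)^{-3/2}$, equation \eqref{second} is equivalent to
\begin{equation}\label{velocity}
\eps\dot q-tq=a-1+h[q],\qquad h[q]=b\cos(\theta_0+\nu t)+\eps(4-2t)^{-3/2}+tP(t,q,\bar q),
\end{equation}
where
\[
P(t,q,\bar q)=-q-(k+\bar q)\left[(2+tk+t\bar q)q+t\dot x_0\bar q\right].
\]
The smooth function $P$ contains no parameters. It satisfies $P(t,0,0)=0$ and $P(0,q,\bar q)=-2q\bar q$, so its gradient vanishes at the origin. Consequently, for $q\in\mathcal B$,
\begin{equation}\label{P}
|P_q|+|P_{\bar q}|\le C(|t|+\|q\|),\qquad |P|\le C(|t|+\|q\|)\|q\| .
\end{equation}

\subsection{The Linear Problem}

The left side of \eqref{velocity} has the integrating factor $E(t)=e^{-t^2/2\eps}$. Define
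\[
\av h=\frac{\int_IEh\,dt}{\int_IE\,dt},\qquad \sigma=\frac{\eps E(T)}{\int_IE\,dt}.
\]
Since $\int_IE\,dt\ge\delta$, we have $\sigma\le\delta E(T)$ and $\av{m^n}\le C\delta^n$ for $1\le n\le4$.

\begin{lemma}\label{lem:linear}
Given $h\in C(I)$ and $q_\pm\in\mathbb R$, there is exactly one pair $(q,\lambda)\in C^1(I)\times\mathbb R$ such that
\[
\eps\dot q-tq=\lambda+h,\qquad q(\pm T)=q_\pm ,
\]
and for this pair $\lambda=\sigma(q_+-q_-)-\av h$. The solution $q=\mathcal L(h,q_+,q_-)$ is linear in the data and is unchanged if a constant is added to $h$. For $j=0$ and $j=1$,
\[
|q|\le CHm^j,\qquad\text{where}\quad H=\|h/m^{j+1}\|+T^{-j}(|q_+|+|q_-|).
\]
\end{lemma}

\begin{proof}
The equation says that $\eps\frac{d}{dt}(Eq)=E(\lambda+h)$. Integrating it gives everything except the bound. Since $E(T)\le(\delta/T)^j$, we have $|\lambda|\le CH\delta^{j+1}$, and so $|\lambda+h|\le CHm^{j+1}$. For $0\le t\le s\le T$, put $v=m(t)(s-t)/\eps$. The inequalities $(s-t)^2\ge2\delta(s-t)-\eps$ and $m(t)^2\ge\eps$ give, respectively,
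\[
E(s)/E(t)\le2e^{-v},\qquad m(s)\le(1+v)\,m(t).
\]
We insert these, together with $|q_+|\le Hm(T)^j$, into
\[
q(t)=q_+\frac{E(T)}{E(t)}-\frac1\eps\int_t^T\frac{E(s)}{E(t)}\,(\lambda+h(s))\,ds .
\]
The first term is at most $2Hm(t)^j$ in modulus. The second is at most $CHm(t)^j\int_0^\infty(1+v)^{j+1}e^{-v}dv$. For $t\le0$, we integrate from $-T$ instead.
\end{proof}

The case $j=1$ is needed only to improve the remainder in Section~\ref{sec:parity}.

%------------------------------------------------------------
\section{Loci of the Maximal Canards for All Forcing Frequencies}\label{sec:loci}
%------------------------------------------------------------

In this section, we prove Theorem~\ref{thm:all} in four steps.

\medskip\noindent{\bf Step 1. Canards are fixed points.}
For $q\in\mathcal B$, with $x$ given by \eqref{x}, set
\begin{align*}
\mathcal A(q)&=1-\av{h[q]}+\sigma\big(q(T)-q(-T)\big),\\
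B_\pm(q)&=W\big(x(\pm T),\,\theta_0\pm\nu T,\,\mathcal A(q),\,b,\omega,\eps\big)-\dot x_0(\pm T),\\
\Phi(q)&=\mathcal L\big(h[q],B_+(q),B_-(q)\big).
\end{align*}
Because $b$, $\sigma$, and $\av{|t|}$ are $\Oh(\delta)$, so are $\mathcal A-1$ and $D_q\mathcal A$. Hence, \eqref{W} applies.

If $q$ comes from a primary maximal canard at some value of $a$, then \eqref{velocity} and Lemma~\ref{lem:linear} force $a=\mathcal A(q)$. The endpoint conditions then read $q(\pm T)=B_\pm(q)$, so $q=\Phi(q)$. Conversely, if $q=\Phi(q)$, then $q(\pm T)=B_\pm(q)$, and the constant in the lemma is $\lambda=\mathcal A(q)-1$. Thus, $q$ gives a primary maximal canard at $a=\mathcal A(q)$.

\medskip\noindent{\bf Step 2. There is exactly one fixed point.}
By \eqref{P}, the derivative of $q\mapsto h[q]/m$ has norm at most $CT$ on $\mathcal B$. By \eqref{W} and \eqref{x}, that of $B_\pm$ has norm at most $CT+\Oh(\delta)$. Lemma~\ref{lem:linear} therefore gives $\|D_q\Phi\|\le CT+\Oh(\delta)$. We choose $T$ so that $CT\le\frac14$ here. Then $\|D_q\Phi\|\le\frac12$ for small $\eps$.

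Since $\mathcal L$ ignores constants, the only estimate needed for the forcing is
\begin{equation}\label{forcing}
b\,|\cos(\varphi+\nu t)-\cos\varphi|\le b\min\{\nu|t|,2\}\le2\eta\,m(t),\qquad\varphi\in\mathbb R .
\end{equation}
It shows that $h[0]$ is a constant plus $\Oh(\delta m)$. Also, $B_\pm(0)=\Oh(\delta)$ by \eqref{W}, so $\|\Phi(0)\|=\Oh(\delta)$. Hence, $\Phi$ maps $\mathcal B$ into itself and has a unique fixed point $q$, with
\begin{equation}\label{q}
\|q\|\le2\|\Phi(0)\|=\Oh(\delta).
\end{equation}
By the implicit function theorem, $q$ and $A=\mathcal A(q)$ are $C^2$ in $(\theta_0,b,\omega)$.

\medskip\noindent{\bf Step 3. Dependence on the phase.}
At fixed $q$, the first two $\theta_0$-derivatives of $\mathcal A$ are $\Oh(b)$, and by \eqref{W} so are those of $B_\pm$. Those of $h[q]$ are constants plus $\Oh(\eta m)$, by \eqref{forcing}. Thus, $\Phi_{\theta_0}$ and $\Phi_{\theta_0\theta_0}$ are $\Oh(\eta)$. The derivatives $D_q\Phi_{\theta_0}$ and $D_q^2\Phi$ are $\Oh(1)$, by the lemma and the boundedness of the derivatives of $P$ and $W$. From now on, a prime denotes $d/d\theta_0$. Differentiating $q=\Phi(q)$, we find
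\[
(1-D_q\Phi)q'=\Phi_{\theta_0},\qquad
(1-D_q\Phi)q''=\Phi_{\theta_0\theta_0}+2D_q\Phi_{\theta_0}q'+D_q^2\Phi(q',q'),
\]
and therefore
\begin{equation}\label{dq}
\|q'\|+\|q''\|=\Oh(\eta).
\end{equation}

\medskip\noindent{\bf Step 4. The Gaussian average.}
By definition,
\[
A=1-\eps\av{(4-2t)^{-3/2}}-b\av{\cos(\theta_0+\nu t)}-\av{tP}+\sigma\big(q(T)-q(-T)\big).
\]
Odd functions have average zero. Taylor's theorem and the Fourier transform of the Gaussian thus give
\[
\av{(4-2t)^{-3/2}}=\tfrac18+\Oh(\eps),\qquad
\av{\cos(\theta_0+\nu t)}=\left(e^{-\eps\nu^2/2}+\Oh(E(T))\right)\cos\theta_0 ,
\]
where neither $\Oh$-term depends on $\theta_0$. Since $\eps\nu^2=\omega^2/\eps$, these yield the explicit terms in \eqref{locus}. By \eqref{P}, \eqref{q}, and \eqref{dq}, we have $tP=\Oh(\delta m^2)$, and the first two $\theta_0$-derivatives of $tP$ are $\Oh(\eta m^2)$. Their averages are $\Oh(\eps^{3/2})$ and $\Oh(\eps\eta)$, respectively. The terms containing $\sigma$ and $E(T)$ obey the same bounds, because these two numbers are exponentially small. Theorem~\ref{thm:all} is proved. \qed

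%------------------------------------------------------------
\section{Loci of the Folds of Maximal Canards}\label{sec:folds}
%------------------------------------------------------------

In this section, we deduce Theorem~\ref{thm:low} and Corollary~\ref{cor:high}. By Theorem~\ref{thm:all}, counting the canards amounts to counting the solutions of $A(\theta_0)=a$ on the circle.

\subsection{The Number of Canards}

The function $A$ takes each value in $(a_-,a_+)$ at least twice, and it takes no value outside $[a_-,a_+]$. Its extreme values are critical values and depend continuously on $\omega$. By \eqref{locus}, they satisfy \eqref{folds} with remainder $\Oh(\eps^{3/2})$. This proves Corollary~\ref{cor:high}.

In the setting of Theorem~\ref{thm:low}, the amplitude $\beta=be^{-\omega^2/2\eps}$ is at least a fixed positive multiple of $b$. Hence,
\[
A'=\beta\big(\sin\theta_0+\Oh(\delta)\big),\qquad A''=\beta\big(\cos\theta_0+\Oh(\delta)\big).
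\]
On each of the arcs $|\theta_0|\le\frac\pi4$ and $|\theta_0-\pi|\le\frac\pi4$, the function $A'$ is therefore strictly monotone and changes sign, and elsewhere it does not vanish. So $A$ has a nondegenerate minimum near $0$, a nondegenerate maximum near $\pi$, and no other critical point. This gives the exact count, and the implicit function theorem shows that $a_\pm$ are $C^1$ in $\omega$. We have now proved Theorem~\ref{thm:low} with the remainder $\Oh(\eps^{3/2})$, which is the form stated in \cite{WVK}.

\subsection{The Improved Remainder}\label{sec:parity}

At the critical points, $\beta\sin\theta_0=-R'$, so they lie within $\Oh(\eps\eta/b)$ of $0$ and $\pi$. Since $A''=\Oh(b)$, the values $a_-$ and $a_+$ differ from $A(0)$ and $A(\pi)$ by $\Oh(\eps^2\eta^2/b)$, which is $\Oh(\eps^2)$ by \eqref{eta}. By Step 4, it remains to show that $\av{tP}=\Oh(\eps^2)$ for $\theta_0\in\{0,\pi\}$.

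For these phases, the forcing is even in $t$. Split $q=q_e+q_o$ into its even and odd parts. The odd part of \eqref{velocity} reads $\eps\dot q_e-tq_e=\Oh(\delta m^2)$, and $q_e(\pm T)=\Oh(\delta)$. Lemma~\ref{lem:linear} with $j=1$ gives $q_e=\Oh(\delta m)$, and hence also $\bar q_e=\Oh(\delta m)$. If $P_2$ is the quadratic part of $P$ at the origin, then
\[
tP(t,q,\bar q)=tP_2(t,q_o,\bar q_o)+\Oh(m^4).
\]
All three arguments of $P_2$ are odd in $t$, so the first term on the right is odd and has average zero. Thus, $\av{tP}=\Oh(\eps^2)$, and Theorem~\ref{thm:low} follows. \qed

%------------------------------------------------------------
\section{Conclusions and Discussion}\label{sec:discussion}
%------------------------------------------------------------

We have obtained the fold curves of \cite{Burke} from a first-order linear equation and the contraction principle. Fenichel's theorem enters only away from $x=\pm1$, where it supplies the manifolds that define the canards. Lemma~\ref{lem:linear} replaces the two blow-ups, their four charts, the center manifolds in the entry-exit charts, and the Melnikov theory along an unbounded orbit. The distinction between the frequency regimes is reduced to the minimum in \eqref{forcing}. Since a single function $A$ serves the whole region \eqref{hyp}, the canards of folded singularities continue into the torus canards without any matching between regimes.

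The other topics of \cite{Burke}, namely the secondary canards, the torus bifurcation, and the normal form near a fold of limit cycles, are separate from these results and have not been considered here.

\appendix
%------------------------------------------------------------
\section{The Width of the Canard Interval for High-Frequency Forcing}\label{sec:width}
%------------------------------------------------------------

In this appendix, we prove Proposition~\ref{prop:width}. The letter $c$ denotes positive constants independent of $\eps$.

\subsection{Exponential Smallness}\label{sec:exp}

We construct an almost invariant graph across $x=1$ by Neishtadt's device of iterating about $1/\eps$ times on shrinking complex domains \cite{Neishtadt}. Consider trigonometric polynomials in $\theta$ that are bounded and holomorphic in $|x-1|<r$ and real for real $x$, with the supremum norm $\|\cdot\|_r$. Fix $\rho\le\frac14$ so that $|x^2-1|\le1/(4\pi K)$ for $|x-1|\le2\rho$.

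Let $\rho\le r\le2\rho$, and let $g$ be such a function, with $\theta$-mean $g_0(x)$. The equation
\[
(\omega\partial_\theta+x^2-1)w=g-g_0(1)
\]
has a unique solution $w=\mathcal Mg$ of the same kind, and $\|\mathcal Mg\|_r\le M\|g\|_r$ with $M=M(K)$. Indeed, the mean of $w$ is $(g_0(x)-g_0(1))/(x^2-1)$, which is bounded by the maximum principle. The rest is given by a Neumann series, since $(\omega\partial_\theta)^{-1}$ has norm at most $2\pi K$ on functions of mean zero.

Put $r_n=2\rho-2Mn\eps$ and
\[
w_0=\mathcal M(-x)=-\frac1{x+1},\qquad w_{n+1}=\mathcal M\left(b\cos\theta-x-\tfrac\eps2\partial_x(w_n^2)\right).
\]
Then $\Delta=\|w_1-w_0\|_{r_0}=\Oh(\eps)$. We claim that $\|w_{n+1}-w_n\|_{r_n}\le2^{-n}\Delta$ as long as $r_n\ge\rho$. The earlier cases of the claim bound $w_n$ and $w_{n-1}$ by $\frac23+2\Delta\le1$ on the disc of radius $r_{n-1}$. Cauchy's estimate then gives
\[
\left\|\tfrac\eps2\partial_x(w_n^2-w_{n-1}^2)\right\|_{r_n}\le\frac1{2M}\|w_n-w_{n-1}\|_{r_{n-1}},
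\]
which closes the induction. For $n=\lfloor\rho/(2M\eps)\rfloor$, we obtain a function $w=w_n=w_0+\Oh(\eps)$ and a real constant $a^*$ such that, on $|x-1|<\rho$,
\[
\eps ww_x+\omega w_\theta+(x^2-1)w+x=a^*+b\cos\theta+\Oh(e^{-c/\eps}).
\]

Now take any primary maximal canard, and let $t_1=\min\{T,\rho/2\}$. For $|t|\le t_1$, we have $|x-1|\le\rho/2$, so $w_x$ and $z=\dot x-w(x,\theta)$ are bounded. By \eqref{second},
\begin{equation}\label{z}
\eps\dot z+(x^2-1+\eps w_x)z=a-a^*+\Oh(e^{-c/\eps}).
\end{equation}
The integrating factor is $\mathcal E(t)=\exp\int_0^t\big((x^2-1)/\eps+w_x\big)ds$. By \eqref{x}, we have $-2\le(x^2-1)/t\le-\frac14$. Hence,
\begin{equation}\label{weight}
\int_{-t_1}^{t_1}\mathcal E\,dt\ge c\delta,\qquad
\frac{\mathcal E(s)}{\mathcal E(t)}=\Oh\big(e^{-(s^2-t^2)/8\eps}\big)\quad\text{for $t$ between $0$ and $s$}.
\end{equation}
Multiplying \eqref{z} by $\mathcal E$ and integrating over $[-t_1,t_1]$ gives $A(\theta_0)=a^*+\Oh(e^{-c/\eps})$ for every $\theta_0$. This proves (i).

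\subsection{The Exponent}

Take $w$ and $a^*$ from Section~\ref{sec:exp} with $b=0$ and $\omega=K=1$. This $w$ depends on $x$ alone, so it serves for every frequency, with $\rho$, $t_1$, and $c$ independent of $\omega$. Now let $b=e^{-\omega^2/\eps}$, with $\omega>0$ fixed and so small that the terms $\Oh(e^{-c/\eps})$ below are all $\Oh(b^2)$. For a canard of the forced equation, \eqref{z} holds with $b\cos(\theta_0+\nu t)$ added on the right.

Integration against $\mathcal E$ over $[-t_1,t_1]$ gives $a-a^*=\Oh(b)$. Integration from $\pm t_1$ to $t$, using \eqref{weight}, then gives $z=\Oh(b/\eps)$ for $|t|\le t_1/2$. Let $x^*$ solve $\dot x^*=w(x^*)$ with $x^*(0)=1$, and define $\mathcal E^*$ from $x^*$ as $\mathcal E$ was defined from $x$. Gronwall's inequality gives $x-x^*=\Oh(b/\eps)$ for $|t|\le t_1/2$. Replacing $x$ by $x^*$ in the coefficient of $z$ therefore costs $\Oh(b^2/\eps^2)$, and a last integration yields
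\begin{equation}\label{chi}
A(\theta_0)=a^*-b\operatorname{Re}(\chi e^{i\theta_0})+\Oh(b^2/\eps^2),\qquad
\chi=\frac{\int_{-t_1/2}^{t_1/2}\mathcal E^*e^{i\omega t/\eps}\,dt}{\int_{-t_1/2}^{t_1/2}\mathcal E^*\,dt}.
\end{equation}

Since $|w|\le1$ and $w=w_0+\Oh(\eps)$, the function $x^*$ is holomorphic for complex $|t|<t_1$ and equals $x_0+\Oh(\eps)$ there. Thus,
\[
\mathcal E^*e^{i\omega t/\eps}=u\,e^{\phi/\eps},\qquad \phi(t)=\int_0^t(x_0^2-1+i\omega)\,ds,
\]
where $u$ and $1/u$ are holomorphic and bounded uniformly in $\eps$. The phase $\phi$ has a saddle $t_*=i\omega+\Oh(\omega^2)$, at which $x_0=\sqrt{1-i\omega}$. Also, $\phi''=-2x_0/(x_0+1)$ has real part at most $-\frac12$, where these primes denote $t$-derivatives. So $\operatorname{Re}\phi$ is strictly concave on the horizontal segment through $t_*$, with its maximum at $t_*$.

We move the path in the numerator of $\chi$ to this segment. The two vertical ends contribute $\Oh(e^{-c/\eps})$. Laplace's method, applied to both integrals, shows that $|\chi|$ lies between positive multiples of $e^{\operatorname{Re}\phi(t_*)/\eps}$. Finally, the substitution $dt=-(x_0+1)\,dx_0$ gives
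\[
-\operatorname{Re}\phi(t_*)=\operatorname{Re}\int_1^{\sqrt{1-i\omega}}(x^2-1+i\omega)(x+1)\,dx=\Psi(\omega).
\]
Because $\Psi(\omega)<\omega^2$, the remainder in \eqref{chi} is $o(b|\chi|)$. Hence, $a_+-a_-\sim2b|\chi|$, which proves (ii). \qed

\end{document}
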